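\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Examples}
\newtheorem{Note}[Theorem]{Note}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HF}{\,{}^{*}\!F}
\newcommand{\HG}{\,{}^{*}G}
\newcommand{\HT}{\,{}^{*}T}

\begin{document}

\title{Schr\"odinger curves and the classification of self-dual
electromagnetic Lagrangians in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

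\begin{abstract}
We determine which duality symmetric theories of nonlinear electromagnetism
have a Lagrangian in closed form, i.e., built from radicals, exponentials and
indefinite integrals.

A self-dual theory of one field strength is specified by a plane curve in
Schr\"odinger's invariants. We prove that the Lagrangian has a closed form if
and only if this curve is algebraic of degree at most four. Born-Infeld theory
is a straight line, and its hidden quartic equation is the equation of that
line. The closed form Lagrangians that are analytic at zero field make up one
explicit seven parameter family.

For $n\geq2$ field strengths with $U(n)$ duality we prove that there is just
one interacting analytic Lagrangian in closed form, that of Born-Infeld theory
with $n=2$.
\end{abstract}

\section{Introduction}

Electric-magnetic duality constrains the interactions of the electromagnetic
field without fixing them. It is a symmetry of Maxwell theory and, as found by
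Schr\"odinger \cite{Sch}, of Born-Infeld theory. The condition for self-duality
\cite{GZ} is a first order differential equation for the Lagrangian, whose
solutions depend on a function of one variable \cite{GR,GZ2}. The general
solution is implicit, and Gaillard and Zumino pointed out how hard it is to
extract explicit Lagrangians from it \cite{GZ2}.

The same difficulty appears when self-dual theories are generated by auxiliary
fields \cite{IZ} or, equivalently, by deformed twisted self-duality conditions
\cite{BN,CKR}. Aschieri and Ferrara \cite{AF} showed that these conditions
cover all self-dual theories with an action. They extended Schr\"odinger's
formulation to these theories and, in the absence of higher derivatives,
obtained from it the deformed twisted self-duality conditions in closed form,
through the root of a quartic equation. The hypergeometric expression of this
root was proven in \cite{AFT}. The last step, the Legendre transform that gives
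the Lagrangian and the constitutive relations $G=G(F)$, remains implicit in
\cite{AF}.

This step has been carried out in examples. Hatsuda, Kamimura and Sekiya
\cite{HKS} and Ivanov and Zupnik \cite{IZ} chose the arbitrary function so as
to obtain algebraic equations of low degree. Further explicit theories are
ModMax and its Born-Infeld extension \cite{BLST}, those of
\cite{MS,RT1,RT2,Mur}, and a two field model with $U(2)$ duality \cite{FSY}.
Recent general formulations with an auxiliary scalar \cite{RT3,KR} again
require an equation to be solved. In the negative direction, the simplest
auxiliary interaction is known to lead to an equation of fifth degree
\cite{ILZ}. To our knowledge no necessary condition for the existence of a
closed form has been established.

In this paper we give necessary and sufficient conditions. We consider
Lagrangians without derivatives of the field strengths, and understand closed
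form in the sense of Liouville. For one field strength the classification
needs no assumption on the weak field limit. For several field strengths we
assume a power series expansion at zero field.

In Section \ref{curve} we describe a $U(1)$ self-dual theory by a plane curve,
whose coordinates are ratios of Schr\"odinger's invariants. Solving the
constitutive relations means intersecting this curve with a line that depends
on $F$. We also define closed forms.

In Section \ref{one} we prove that the Lagrangian has a closed form exactly
when the curve is algebraic of degree $d\leq4$ (Theorem \ref{main1}).
Sufficiency is the mechanism behind the known examples, and the new statement
is necessity. Thus every explicit theory has a hidden algebraic equation, and
the quartic of \cite{AF} belongs to the case $d=1$. We then list all closed
form theories that are analytic at $F=0$ (Theorem \ref{seven}). Born-Infeld
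theory is the only interacting one that can be built from square roots and
integrals. No nonlinear polynomial auxiliary interaction gives a closed form.

Section \ref{many} treats $n\geq2$ field strengths with $U(n)$ duality. We show
that any analytic deviation from Born-Infeld or Maxwell theory, at whatever
order it starts, gives constitutive relations with unsolvable monodromy.
Born-Infeld theory itself has a closed form for $n=2$ and has none for $n\geq3$.
This completes the classification of analytic theories for all $n$
(Theorem \ref{main2}).

The appendices contain the proof of a classical criterion, in the form that we
need, and the computation of a monodromy group.

\section{Self-dual theories and plane curves\label{curve}}

\subsection{The Schr\"odinger curve}

We use the conventions of \cite{AF}, in Minkowski spacetime. The action is
$S=\frac1\la\int d^4x\,L$, where $L$ depends on the dimensionless invariants
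\begin{equation}
\al=\frac\la4F^2~,\qquad \be=\frac\la4F\HF~,\qquad
\vr=\sqrt{\al^2+\be^2}~.
\end{equation}
With $\al,\vr$ as independent variables the self-duality condition
$F\HF+G\HG=0$ reads \cite{GR,GZ2}
\begin{equation}\label{NGZ}
L_\al^2-L_\vr^2=1~.
\end{equation}
Let $L$ be a real analytic solution on a connected open subset of the
$(\al,\vr)$ plane, and define
\begin{equation}\label{line}
x=-\frac{L_\vr}{L_\al}~,\qquad y=\vr-\al x~.
\end{equation}
Equation (\ref{NGZ}) gives $dL=(x\,d\vr-d\al)/\sqrt{1-x^2}$. This 1-form is
closed if and only if
\begin{equation}\label{Hopf}
x_\al+x\,x_\vr=0~,
\end{equation}
i.e., $dx\wedge dy=0$. The functions $x,y$ cannot both be constant, so the
point $(x,y)$ moves on a curve $\C$. Conversely, given an analytic curve $\C$,
we find $x(\al,\vr)$ by intersecting it with the line $y=\vr-\al x$, and then
\begin{equation}\label{Lfromx}
L=\frac{\vr x-\al}{\sqrt{1-x^2}}-\int\frac{y\,dx}{(1-x^2)^{3/2}}~,
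\end{equation}
where the integral is along $\C$. This is the known general solution of
(\ref{NGZ}), in a parametrization close to those of \cite{HKS,RT3}.

We call $\C$ the {\sl Schr\"odinger curve} of the theory, because of its
expression in the variables $T=F-iG$ and $T^\pm=\frac12(T\pm i\HT)$. Recall
from \cite{AF} that the deformed twisted self-duality conditions with
interaction function $I(u)$ are
\begin{equation}\label{twisted}
T^+=t\,e^{i\vt}\,\overline{T^-}~,\qquad
2\la\,(T^-)^2=u\,e^{i\vt}~,\qquad t=2\frac{dI}{du}~.
\end{equation}

\begin{Proposition}\label{Schr}
For the theory defined by (\ref{twisted}),
\begin{equation}\label{xy}
x=\frac{T\overline T}{|T^2|}=\frac{2t}{1+t^2}~,\qquad
y=\frac\la8\,\frac{|T\HT|^2}{|T^2|}=\frac{u\,(1-t^2)^2}{16\,(1+t^2)}~.
\end{equation}
\end{Proposition}

\begin{proof}
Set $\zeta=\al-i\be=\frac\la2(F^-)^2$. From
$2F^-=T^-+\overline{T^+}=(1+te^{-i\vt})T^-$ we get
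$16\zeta=ue^{i\vt}(1+te^{-i\vt})^2$. Hence
$16\vr=u(1+t^2+2t\cos\vt)$ and $16\al=u(2t+(1+t^2)\cos\vt)$, so that
\begin{equation}\label{scalarmaster}
(1+t^2)\vr-2t\al=\tfrac1{16}\,u(1-t^2)^2~.
\end{equation}
The constitutive relations $T^-=(1-2\,\partial L/\partial\zeta)F^-$ give
\[
L_\al+\frac\vr\zeta L_\vr=-\frac{1-te^{-i\vt}}{1+te^{-i\vt}}~,
\qquad\mbox{where}\qquad
\frac\vr\zeta=\frac{t+e^{-i\vt}}{1+te^{-i\vt}}~.
\]
The real solution is $L_\al=-\frac{1+t^2}{1-t^2}$, $L_\vr=\frac{2t}{1-t^2}$.
This gives $x$, and (\ref{scalarmaster}) then gives $y$. Finally, by
(\ref{twisted}) the invariants $|T^2|$, $|T\HT|$, $T\overline T$ equal
$\frac u{2\la}$ times $1+t^2$, $|1-t^2|$, $2t$ respectively.
\end{proof}

Maxwell and ModMax theories are the vertical lines $x=\mathrm{const}$.
Schr\"odinger's relation $T\overline T=\frac\la8|T\HT|^2$ states that
Born-Infeld theory is the line $x=y$. In the variables $t,u$ this line is the
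quartic equation $u(1-t^2)^2=32\,t$ of \cite{AF}.

\subsection{Closed forms\label{cf}}

Consider chains of fields of meromorphic functions on a small complex ball,
\begin{equation}\label{chain}
K_0\subset K_1\subset\ldots\subset K_r~,\qquad K_{i+1}=K_i(\theta_i)~.
\end{equation}
Here $K_0$ is the field of rational functions, and at each step either
$d\theta_i$ or $d\theta_i/\theta_i$ has coefficients in $K_i$. A step of the
first kind is a {\sl quadrature}. Exponentials and radicals are steps of the
second kind.

A function has a {\sl closed form} if it belongs to the last field of such a
chain. This includes all expressions in radicals, exponentials, logarithms,
trigonometric functions and their inverses. It also includes iterated
indefinite integrals of these, like elliptic integrals and polylogarithms.

The class is stable under derivatives and quadratures. Hence $L$ has a closed
form if and only if the constitutive relations $G(F)$ have one. It is
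immaterial whether the variables are $F_{\mu\nu}$ or $\al,\vr$. Indeed we can
restrict a chain to the fields that have $\vec E$ and $\vec B$ along a fixed
axis of a generic Lorentz frame, and there $\la E^2=\vr-\al$,
$\la B^2=\vr+\al$.

We rely on two classical results. The first goes back to Abel and Liouville,
see \cite{Kho}. The version below is proven in Appendix \ref{appA}.

\begin{Lemma}\label{AL}
Let $f$ have a closed form, and let $K$ be the field of rational functions, or
that of meromorphic functions on a domain. If an analytic continuation of $f$
is algebraic over $K$, then the Galois group of its minimal polynomial is
solvable. If $f$ is built with square roots and quadratures only, the order of
this group is a power of $2$.
\end{Lemma}

The second is the uniform position lemma \cite[Ch.~III, \S1]{ACGH}.

\begin{Lemma}\label{UP}
The $d$ intersection points of an irreducible complex plane curve of degree
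$d$ with a variable line have the full symmetric group $S_d$ as monodromy
group.
\end{Lemma}

\section{Theories with $U(1)$ duality\label{one}}

\subsection{General nonlinear theory}

We first exclude transcendental curves. Following Liouville's method
\cite{Ritt}, we vary the integration constant in a step of the chain.

\begin{Proposition}\label{alg}
If $L$ has a closed form then $\C$ is algebraic.
\end{Proposition}

\begin{proof}
It suffices to show that $x$ is algebraic over $K_0=\cc(\al,\vr)$, because two
algebraic functions with $dx\wedge dy=0$ are algebraically dependent.

Suppose that it is not. Let $K$ be the last field of the chain over which $x$
is transcendental, and let $K(\theta)$ be the next one. Then $\theta$ is
transcendental over $K$, and $P(x,\theta)=0$ for an irreducible polynomial $P$
over $K$ that involves both arguments. We work near a point where $x$,
$\theta$ and the coefficients of $P$ are holomorphic and both partial
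derivatives of $P$ are nonzero.

For a constant $c$ set $\theta_c=\theta+c$ or $\theta_c=e^c\theta$, according
to the kind of step. The substitution $\theta\mapsto\theta_c$ is an
automorphism of $K(\theta)$ that fixes $K$ and commutes with derivatives. For
small $c$ let $x_c$ be the root of $P(X,\theta_c)=0$ close to $x$. The
automorphism extends to an isomorphism of differential fields that sends $x$
to $x_c$. Hence every $x_c$ solves (\ref{Hopf}).

Since $\partial x_c/\partial c\neq0$, the graphs $X=x_c(\al,\vr)$ are the level
sets of a holomorphic function $\Phi(\al,\vr,X)$. We take $\Phi=c$ for a step
of the first kind and $\Phi=e^c$ otherwise. The equation $P(X,\theta_c)=0$
then shows that $\Phi$ is algebraic in $X$ for fixed $\al,\vr$. By
(\ref{Hopf}) the graphs are tangent to $\partial_\al+X\partial_\vr$, so that
\begin{equation}
\Phi=\Psi(X,Y)~,\qquad Y=\vr-\al X~,
\end{equation}
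with $\Psi$ holomorphic and nonconstant.

Thus $\Psi$ is algebraic along every line in an open set of lines. Taking two
nearby slopes, it is separately algebraic in the coordinates $Y+\al_1X$ and
$Y+\al_2X$ of a small bidisc. A holomorphic function that is algebraic in each
variable separately is algebraic \cite[Ch.~IX]{BM}. Therefore $\C$, which is a
level set of $\Psi$, is an algebraic curve. Its intersection with the line
(\ref{line}) is then algebraic over $K_0$, a contradiction.
\end{proof}

Let now $\C$ be algebraic, with irreducible equation $Q(x,y)=0$ of degree $d$.
Then $x$ is a root of
\begin{equation}\label{Qx}
Q(x,\vr-\al x)=0~.
\end{equation}
This equation has degree $d$, and by Lemma \ref{UP} its Galois group over
$\cc(\al,\vr)$ is $S_d$. For $d\leq4$ it is solved by radicals, and for
$d\leq2$ by a square root. One more square root and one quadrature give
(\ref{Lfromx}). On the other hand $S_d$ is not solvable for $d\geq5$, and its
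order is not a power of $2$ for $d\geq3$. With Lemma \ref{AL} and
Proposition \ref{alg} we have proven

\begin{Theorem}\label{main1}
A $U(1)$ self-dual Lagrangian has a closed form if and only if its
Schr\"odinger curve is algebraic of degree $d\leq4$. It can be built with
square roots and quadratures only if and only if $d\leq2$.
\end{Theorem}

By Proposition \ref{Schr}, the condition is that the three invariants
\begin{equation}
|T^2|~,\qquad T\overline T~,\qquad \la\,|T\HT|^2
\end{equation}
satisfy a homogeneous polynomial relation of degree at most four. In
particular the function $t(u)$ of every closed form theory obeys a hidden
algebraic equation,
\begin{equation}\label{hidden}
(1+t^2)^d\;Q\Big(\frac{2t}{1+t^2},\frac{u(1-t^2)^2}{16(1+t^2)}\Big)=0~,
\end{equation}
of degree at most $4d\leq16$ in $t$.

\begin{Corollary}\label{poly}
If $I(u)$ is a polynomial of degree $m+1\geq2$, then $d=4m+1$ and the
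Lagrangian has no closed form.
\end{Corollary}

\begin{proof}
In homogeneous coordinates $\C$ is parametrized by
$[\,1+t^2:2t:\frac{u}{16}(1-t^2)^2\,]$. These polynomials in $u$ have no common
zero, and their highest degree is $4m+1$. Hence $4m+1=ed$, where $e$ is the
degree of the parametrization. Now $e$ also divides the degree $2m$ of the
rational function $x(u)$, so $e=1$.
\end{proof}

For $I\propto u^2$, the Bossard-Nicolai model studied in \cite{CKR}, the Galois
group is $S_5$. No change of auxiliary variables can therefore turn the fifth
degree equation of \cite{ILZ} into a solvable one.

\subsection{Analytic theories}

We call a theory {\sl analytic} if $L=-\al+O(F^4)$ is a convergent power series
in $F$. In this case $I$ is a power series in $u^2$, and $L$ is a power series
in $\al$ and $\vr^2$ \cite{IZ,AF}. Then $x$ is odd in $\vr$. Setting $\al=0$ in
(\ref{line}) we see that $\C$ is the graph of an odd function,
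\begin{equation}\label{odd}
x=\psi(y)=g\,y+O(y^3)~.
\end{equation}
Conversely, for $\psi$ odd and analytic the solution of $x=\psi(\vr-\al x)$ is
analytic at the origin and odd in $\vr$. Then $L$ is even in $\vr$ and the
theory is analytic. This is the parity criterion of \cite{RT2,RT3}. Here it
says that $\C$ is symmetric about the origin.

\begin{Theorem}\label{seven}
The analytic $U(1)$ self-dual theories in closed form are exactly those whose
Schr\"odinger curve is the branch, tangent to $x=gy$ at the origin, of
\begin{equation}\label{family}
(x-gy)\big(y+h\,(x-gy)\big)=\sum_{j=0}^4c_j\,x^jy^{4-j}~,
\end{equation}
with seven real parameters $g,h,c_0,\ldots,c_4$. Maxwell and Born-Infeld
theories are the only analytic ones that can be built with square roots and
quadratures.
\end{Theorem}

\begin{proof}
Let $Q_k$ denote a homogeneous polynomial of degree $k$, and write $Q_4$ for the
right hand side of (\ref{family}). With $x=(g+\sigma)y$, equation
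(\ref{family}) becomes $\sigma(1+h\sigma)=y^2Q_4(g+\sigma,1)$. It has a unique
small solution $\sigma(y^2)$. This defines an odd $\psi$ with $d\leq4$, hence
an analytic theory in closed form.

Conversely, let (\ref{odd}) lie on an irreducible curve $Q=0$ with $d\leq4$. We
can take $Q$ real. By symmetry $Q$ is even or odd, and $Q(0,0)=0$.

i) If $Q$ is odd, then $Q=Q_1$ or $Q=Q_1+Q_3$. Here $Q_1\neq0$, since a
homogeneous cubic is reducible over $\cc$, and we normalize $Q_1=x-gy$.
Multiplication by $y$ gives (\ref{family}) with $h=0$.

ii) If $Q$ is even, then $Q=Q_2-Q_4$, with both terms nonzero by
irreducibility. By (\ref{odd}), $Q_2=(x-gy)(cy+h(x-gy))$. If $c=0$, then along
the branch $h\sigma^2=y^2Q_4(g+\sigma,1)$ with $\sigma=O(y^2)$. This forces
$Q_4(g,1)=0$, so that $x-gy$ divides $Q$, which is impossible. We can therefore
set $c=1$, and we obtain (\ref{family}).

The degree $d=2$ does not occur. Thus $d\leq2$ means $x=gy$, which is Maxwell
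theory for $g=0$ and Born-Infeld theory with coupling $g\la$ otherwise.
\end{proof}

\begin{Example}
The cubic $x=y(1-x^2)$ belongs to the family (\ref{family}). Its Lagrangian is
\[
L=\frac{\vr x-\al}{\sqrt{1-x^2}}-\frac13\Big(\frac1{(1-x^2)^{3/2}}-1\Big)~,
\qquad x=(1-x^2)(\vr-\al x)~,
\]
and its hidden equation is $u(1-t^2)^4=32\,t\,(1+t^2)^2$.

Next consider the $q$-deformed theories of \cite{RT2}. For purely electric
fields, $\vr=-\al=\tau$, they have $L=1-(1-\tau/q)^q$. Their curve is
$Z=X^{2-2q}$ in the projective coordinates $Z=\frac{1-x}{1+x}$,
$X=1-\frac{y}{q(1+x)}$. It is transcendental for irrational $q$. If $2-2q=a/b>0$
in lowest terms, its degree is $\max(a,b)$. In the range $0<q<1$ there is
therefore a closed form exactly for
$q=\frac14,\frac13,\frac12,\frac58,\frac23,\frac34,\frac56,\frac78$.
\end{Example}

\section{Theories with $U(n)$ duality\label{many}}

\subsection{Matrix variables}

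We now consider analytic Lorentz invariant theories of $n\geq2$ field
strengths $F^a$. We expand the chiral two-forms in orthonormal bases of the
three dimensional spaces of (anti)selfdual forms, and define the $3\times n$
matrices
\begin{equation}
\phi=\tfrac{\sqrt\la}2F^-~,\quad \chi=\tfrac{\sqrt\la}2F^+~,\quad
V=\tfrac{\sqrt\la}4T^-~,\quad W=\tfrac{\sqrt\la}4\overline{T^-}~.
\end{equation}
We complexify, so that $\chi$ is independent of $\phi$ and $W$ is independent
of $V$. The invariants $\al^{ab}=\frac\la4F^aF^b$ and
$\be^{ab}=\frac\la4F^a\HF^b$ are now symmetric matrices, with
$2\phi^T\phi=\al-i\be$ and $2\chi^T\chi=\al+i\be$. Writing
$M\cdot N=\tr MN^T$, the constitutive relations are
\begin{equation}\label{dL}
dL=(2\phi-4V)\cdot d\phi+(2\chi-4W)\cdot d\chi~.
\end{equation}

The Legendre transform of $L$ gives an interaction function $J(V,W)=I/16$,
analytic at the origin. The theory is $U(n)$ self-dual if and only if $J$ is
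$U(n)$ invariant \cite{IZN}. By classical invariant theory, $U(n)$ and Lorentz
invariance mean that $J$ is a convergent power series in
\begin{equation}\label{inv}
\tr\Theta\Theta^T~,\quad \det\Theta~,\quad \tr(\Theta\Theta^T)^2~,
\qquad\mbox{where}\quad \Theta=VW^T~.
\end{equation}
The deformed twisted self-duality conditions then read
\begin{equation}\label{pi}
\phi=V+\mu W~,\qquad \chi=W+\mu^TV~,\qquad
\mu=\frac{\partial J}{\partial\Theta}~.
\end{equation}
They define a holomorphic map $\pi:(V,W)\mapsto(\phi,\chi)$ on the star shaped
domain $\mathcal D$ where $\Theta$ lies in a fixed small ball. Notice that $V$
can be arbitrarily large in $\mathcal D$, provided $W$ is small. This will
allow us to study strong fields using only the expansion of $J$ at the origin.

From (\ref{pi}) we have
\begin{equation}\label{VW}
(1-\mu\mu^T)V=\phi-\mu\chi~,\qquad (1-\mu^T\mu)W=\chi-\mu^T\phi~.
\end{equation}
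Set $\Xi=(1-\mu\mu^T)\,\Theta\,(1-\mu^T\mu)$. Since $\Xi=\Theta+O(\Theta^3)$,
we can use $\Xi$ as a coordinate in place of $\Theta$. Multiplying the two
equations (\ref{VW}) we obtain the matrix version of (\ref{scalarmaster}),
\begin{equation}\label{master}
\Xi=B-A\mu-\mu C+\mu B^T\mu~,
\end{equation}
where $A=\phi\phi^T$, $B=\phi\chi^T$, $C=\chi\chi^T$. Conversely, a small
solution $\Xi$ of (\ref{master}) gives a solution of (\ref{pi}) through
(\ref{VW}). Solutions with invertible Jacobian, that we call
{\sl nondegenerate}, correspond to each other.

\subsection{Born-Infeld theory}

The $U(n)$ Born-Infeld theory \cite{ABMZ,IZN} with coupling $g\la$ is given by
the matrix quartic equation
\begin{equation}\label{mq}
\mu=g\,\Xi~.
\end{equation}
The small solution is $\mu=g\Theta\,\mathfrak F(4^5g^2\Theta^T\Theta)$, where
$\mathfrak F(s)=(1-4^{-5}s\,\mathfrak F(s)^2)^2$ is the hypergeometric series of
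\cite{AF,AFT}. It is the gradient of a function $J_g$, which is the trace of a
power series in $\Theta^T\Theta$. Maxwell theory is $J_0=0$.

In this subsection we absorb $g\neq0$ into $\la$. The next formula is the
symmetrized trace Lagrangian of \cite{ABMZ}, written in terms of eigenvalues as
in \cite{Schw}. We derive it directly from (\ref{mq}).

\begin{Proposition}\label{BIL}
The Born-Infeld Lagrangian is
\begin{equation}\label{LBI}
L=n+i\tr\be-\sum_{j=1}^nw_j~,
\end{equation}
where $w_1,\ldots,w_n$ are the roots close to $1$ of
$\det(w^2-2i\be w-1-2\al)=0$.
\end{Proposition}

\begin{proof}
Introduce the block matrices
\[
\mathbf F=\begin{pmatrix}\phi\\ \chi\end{pmatrix},\quad
M=\begin{pmatrix}\mu\\ 1\end{pmatrix},\quad
\eta=\begin{pmatrix}-1&0\\0&1\end{pmatrix},\quad
H=\begin{pmatrix}-1&0\\0&0\end{pmatrix}+\mathbf F\mathbf F^T\eta~.
\]
For $\Xi=\mu$, equation (\ref{master}) states that $HM=M\Lambda$ with
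$\Lambda=C-B^T\mu$. Hence for weak fields $\tr\Lambda$ is the sum of the three
eigenvalues of $H$ close to zero. Since $\eta H$ is symmetric, the
corresponding spectral projector is $\Pi=M(1-\mu^T\mu)^{-1}M^T\eta$. Using
(\ref{VW}) and (\ref{pi}),
\[
d\tr\Lambda=\tr(\Pi\,dH)=2W\cdot d\chi-2(\phi-V)\cdot d\phi~.
\]
Comparison with (\ref{dL}) gives
$L=\chi\cdot\chi-\phi\cdot\phi-2\tr\Lambda=i\tr\be-2\tr\Lambda$. Finally
\[
\det(z-H)=(z^2+z)^{3-n}\det\big(z^2+z+z\,\phi^T\phi-(z+1)\,\chi^T\chi\big)~,
\]
and the substitution $w=2z+1$ gives (\ref{LBI}).
\end{proof}

For $n=2$ the equation for $w$ is a quartic. With
$w=i(\omega+\frac12\tr\be)$ it takes the form
$\omega^4+p\,\omega^2+q\,\omega+r=0$, and $2-L=i(\omega_1+\omega_2)$. Hence
\begin{equation}\label{BI2}
L=2-\sqrt\sigma~,\qquad \sigma^3-2p\,\sigma^2+(p^2-4r)\,\sigma+q^2=0~,
\end{equation}
where $\sigma$ is the root of this resolvent cubic that equals $4$ at $F=0$.

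\begin{Proposition}\label{BIn}
The Born-Infeld Lagrangian has a closed form for $n=2$ and has none for
$n\geq3$.
\end{Proposition}

\begin{proof}
The case $n=2$ is (\ref{BI2}). For $n\geq3$ write $H=H_0+ff^T\eta$, where $f$
is the last column of $\mathbf F$. We fix the other columns so that $H_0$ has
six distinct eigenvalues $z_j$. This is possible with two nonzero columns,
taking $\phi$ and $\chi$ diagonal. In an $\eta$-orthonormal eigenbasis of
$H_0$,
\[
\det(z-H)=\Big(1-\sum_{j=1}^6\frac{f_j^2}{z-z_j}\Big)\prod_{j=1}^6(z-z_j)~.
\]
The six numbers $f_j^2$ are therefore affine coordinates on the space of all
monic sextics, and loops in these coordinates give all permutations of the
roots. Commutators of such loops lift to closed loops of $f$, and they generate
the alternating group $A_6$. Up to a polynomial and a constant factor, $L$ is a
sum of three roots, and $A_6$ acts faithfully on these sums. The Galois group
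of the algebraic function $L$ is thus not solvable, and Lemma \ref{AL} applies.
\end{proof}

\subsection{General analytic theory}

For a general $J$ the constitutive relations are not algebraic, and we have no
control on all their branches. It is enough to follow finitely many of them.

Consider a system of holomorphic equations depending on parameters. A
{\sl packet} consists of finitely many loops in parameter space with a common
base point, and of a finite set of solutions at that point. The solutions must
continue along each loop as nondegenerate solutions, and be permuted by it. The
packet is {\sl unsolvable} if these permutations generate an unsolvable group.
The loops are compact, so by the implicit function theorem a packet survives,
with the same group, small deformations of the loops and of the equations.

\begin{Proposition}\label{packet}
Let $E\subset\cc^{6n}$ be a linear subspace with
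$\pi(E\cap\mathcal D)\subset E$. If the restriction of (\ref{pi}) to $E$ has an
unsolvable packet, then $L$ has no closed form.
\end{Proposition}

\begin{proof}
The full Jacobian determinant of $\pi$ equals $1$ at the origin, so its zeros
form a proper analytic subset of the connected set $E\cap\mathcal D$. After a
small deformation of the loops the solutions avoid this subset. We then have an
unsolvable packet of the unrestricted system.

After a further deformation the loops are embedded and meet only at the base
point. The solutions then form a finite covering of a thin neighbourhood
$\Omega$ of the loops. Their components are algebraic over the field of
meromorphic functions on $\Omega$.

The complement in $\mathcal D$ of the critical set of $\pi$ is connected. Hence
each of these solutions is an analytic continuation of the weak field solution
$V(\phi,\chi)$, $W(\phi,\chi)$. If $L$ had a closed form, so would $V$ and $W$,
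by (\ref{dL}). By Lemma \ref{AL} each component would have a solvable Galois
group, and so would their common splitting field. But the Galois group of this
field contains the group of the packet.
\end{proof}

The packets that we need come from the following system, which is studied in
Appendix \ref{appB}.

\begin{Lemma}\label{mono}
Let $\xi^a=\xi_1^{a_1}\cdots\xi_j^{a_j}$ have degree $k\geq3$, with $j=2$ or
$3$ and all $a_i\geq1$. For generic parameters $\delta_i,b_i$ the equations
\begin{equation}\label{monosys}
\delta_i\xi_i+\frac{\partial\xi^a}{\partial\xi_i}=b_i~,\qquad i=1,\ldots,j~,
\end{equation}
have $N=2^{j-1}(k-2)+1$ solutions with all $\xi_i\neq0$. They form a packet
with group $S_N$.
\end{Lemma}

\begin{Theorem}\label{main2}
Let $n\geq2$. An analytic $U(n)$ self-dual Lagrangian has a closed form if and
only if it is the Maxwell Lagrangian, or $n=2$ and it is the Born-Infeld
Lagrangian (\ref{BI2}) for some value of the coupling.
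\end{Theorem}

\begin{proof}
Define $g$ by $J=\frac g2\tr\Theta\Theta^T+O(\Theta^3)$. In view of Proposition
\ref{BIn}, we have to show that there is no closed form when $J\neq J_g$. For
$n=2$ the determinant of $VW^T$ vanishes, and we choose $J-J_g$ independent of
$\det\Theta$.

Let $P\neq0$ be the lowest homogeneous term of $J-J_g$. Its degree in $\Theta$
is $k\geq3$. Adding $P$ to $J_g$ changes $\mu$ at order $k-1$, and changes
$\Xi$ only at order $k+1$ or higher. Therefore
\begin{equation}\label{R}
\mu=g\,\Xi+R(\Xi)~,\qquad R(\Xi)=\nabla P(\Xi)+O(\Xi^k)~.
\end{equation}

i) {\sl Choice of a subspace.} Let $m=\min(n,3)$, and let
$p(\xi_1,\ldots,\xi_m)$ be the restriction of $P$ to diagonal $m\times m$
matrices. The invariants (\ref{inv}) that occur in $P$ restrict to
algebraically independent polynomials: $\sum\xi_i^2$, $\sum\xi_i^4$ and, for
$m=3$, $\xi_1\xi_2\xi_3$. Hence $p$ is nonzero and symmetric. Any monomial of
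$p$ in at most two variables has even exponents. There are two cases.

(a) If $p$ contains no pure power $\xi_i^k$, we let $E$ consist of the pairs
$V,W$ that are diagonal $m\times m$ matrices, all other entries being zero.
Then $\Theta,\mu,\Xi,\phi,\chi$ have the same shape.

(b) If $p$ contains $c\,\xi_1^k$ with $c\neq0$, then $k$ is even. We let $E$
consist of the pairs where $V$ is a $2\times2$ block and $W$ is a $1\times2$
block. Then $\Theta$ is a column with two entries. At such a matrix the
gradients of all the invariants (\ref{inv}) are multiples of $\Theta$. So $\mu$
and $\Xi=(\xi_1,\xi_2)^T$ are columns too, and $\phi,\chi$ have the shapes of
$V,W$. On these columns $P=c\,(\xi_1^2+\xi_2^2)^{k/2}$.

In both cases $\pi$ preserves $E$.

ii) {\sl Change of parameters.} We take the square block $\phi$ invertible and
set
\begin{equation}
\chi=b^T\phi~,\qquad \delta=A^{-1}+g~,
\end{equation}
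where $b$ has the shape of $\Xi$. Then $B=Ab$ and $C=b^TAb$. Multiplying
(\ref{master}) by $A^{-1}$ and using (\ref{R}) we obtain
\begin{equation}\label{exact}
\delta\,\Xi+R(\Xi)-b=A^{-1}\mu\,b^TA\,(\mu-b)~.
\end{equation}

The matrix $\phi$ is recovered from $\phi\phi^T=(\delta-g)^{-1}$. In case (a)
this is a covering with abelian group. In case (b) it is a principal bundle
with group $O(2,\cc)$, which has two components. In either case commutators of
loops of $(\delta,b)$ lift to closed loops of $(\phi,\chi)$. The commutator
subgroup of an unsolvable group is unsolvable. By Proposition \ref{packet} it
is thus enough to find an unsolvable packet of (\ref{exact}), with parameters
$\delta,b$.

iii) {\sl Scaling limit.} Replace $\Xi,\delta,b$ by
$\ep\Xi,\ep^{k-2}\delta,\ep^{k-1}b$, and let the new variables range in a
compact set on which $\delta$ is invertible. The product $\|A\|\,\|A^{-1}\|$
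stays bounded as $\ep\to0$, both for $g\neq0$ and for $g=0$. Since
$\mu=O(\ep)$, the right hand side of (\ref{exact}) is $O(\ep^{k+1})$. After
division by $\ep^{k-1}$, equation (\ref{exact}) is therefore an $O(\ep)$
deformation of
\begin{equation}\label{model}
\delta\,\Xi+\nabla P(\Xi)=b~.
\end{equation}
It remains to find an unsolvable packet of (\ref{model}). Its loops can always
be moved off the locus $\det\delta=0$.

iv) {\sl Reduction to a monomial.} In case (b) we take $\delta$ traceless and
use the coordinates $\xi_\pm=\xi_1\pm i\xi_2$. Then $\Xi^T\delta\,\Xi$ is an
arbitrary combination of $\xi_+^2$ and $\xi_-^2$, while
$P=c\,(\xi_+\xi_-)^{k/2}$. After a rescaling of the parameters, (\ref{model})
is the system (\ref{monosys}) with $j=2$ and $k\geq4$.

In case (a) the solutions of (\ref{model}) are the critical points of
\begin{equation}\label{pot}
p(\xi)+\sum_i\big(\tfrac12\delta_i\xi_i^2-b_i\xi_i\big)~.
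\end{equation}
Choose integer weights $\nu_i$ for which $p$ has a unique monomial $c\,\xi^a$ of
lowest weight, and call this weight $\nu$. Replace $\xi_i,\delta_i,b_i$ by
$s^{\nu_i}\xi_i$, $s^{\nu-2\nu_i}\delta_i$, $s^{\nu-\nu_i}b_i$, and divide
(\ref{pot}) by $s^\nu$. As $s\to0$ the only change is that $p$ tends to
$c\,\xi^a$. A variable that is absent from $\xi^a$ obeys a decoupled linear
equation in the limit. Since $\xi^a$ is not a pure power, the other variables
obey (\ref{monosys}), either with $j=2$ and $k\geq4$ or with $j=3$ and
$k\geq3$.

In all cases Lemma \ref{mono} gives a packet with group $S_N$ and $N\geq5$. It
survives for small $s$, and then for small $\ep$.
\end{proof}

\begin{Note}
The argument needs two variables $\xi_i$, hence two field strengths. For $n=1$
the system (\ref{model}) is one equation of degree $k-1$, which is solvable for
$k=4$. This leaves room for the family (\ref{family}). By Theorem \ref{main2},
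no member of that family other than Maxwell and Born-Infeld theories has an
analytic $U(2)$ extension in closed form.
\end{Note}

\begin{Note}
Analyticity cannot be omitted from Theorem \ref{main2}. The $U(2)$ self-dual
Lagrangian of \cite{FSY} is given by nested square roots, and it has no power
series expansion at $F=0$.
\end{Note}

\appendix

\section{Closed forms and solvable groups\label{appA}}

We prove Lemma \ref{AL}. Let $K'$ be the splitting field over $K$ of the
continuation of $f$, and let $\mathcal G$ be its Galois group.

The functions in the chain (\ref{chain}) need not continue along the same path
as $f$, so we join the two fields algebraically. The differential field $K_f$
generated by $f$ over $K_0$ is contained in $K_r$, and analytic continuation
embeds it in $K'$. In characteristic zero a minimal prime ideal of
$K_r\otimes_{K_f}K'$ is stable under derivations. The fraction field of the
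quotient by such an ideal is a differential field that contains both $K_r$ and
$K'$.

We adjoin to it the algebraic closure $\Bbbk$ of its field of constants. A
differential field is linearly disjoint, over its own constants, from the
constants of any extension. The constants of $K'$ are $\cc$, so the Galois
group of $K'\Bbbk$ over $K\Bbbk$ is still $\mathcal G$.

Let $\mathcal G_i\subset\mathcal G$ be the Galois group of the same polynomial
over $\widetilde K_i=K_iK\Bbbk$. Then $\mathcal G_0=\mathcal G$, and
$\mathcal G_r$ fixes $f$. If $\theta_i$ is transcendental over
$\widetilde K_i$, then $\mathcal G_{i+1}=\mathcal G_i$. If it is algebraic, its
conjugates are of the form $\theta_i+c$ or $c\,\theta_i$ with $c\in\Bbbk$,
according to the kind of step. The extension is then Galois, and its group is a
finite subgroup of the additive or of the multiplicative group of $\Bbbk$. It
is trivial in the first case and cyclic in the second. Hence
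$\mathcal G_{i+1}$ is always normal in $\mathcal G_i$, with cyclic quotient.

It follows that $\mathcal G_r$ contains the last term of the derived series of
$\mathcal G$. This subgroup is normal and fixes $f$, so it fixes all conjugates
of $f$ and is trivial. Thus $\mathcal G$ is solvable.

If only square roots and quadratures occur, all the quotients have order at
most $2$. Then $\mathcal G_r$ contains the normal subgroup generated by the
elements of odd order. This subgroup is trivial for the same reason, and the
order of $\mathcal G$ is a power of $2$.

\section{Monodromy of the monomial system\label{appB}}

We prove Lemma \ref{mono} by reducing it to Lemma \ref{UP}. (For much more
general results on the monodromy of sparse polynomial systems see \cite{Est}.)
For nonzero $\xi_i$ the system (\ref{monosys}) is equivalent to
\begin{equation}\label{quad}
a_i\,z=b_i\xi_i-\delta_i\xi_i^2\quad(i=1,\ldots,j)~,\qquad z=\xi^a~.
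\end{equation}
By Sard's theorem its solutions are nondegenerate for generic parameters.

We first count them. The $j$ quadratic equations have different finite branch
points. They therefore define an irreducible curve, which covers the $z$-line
$2^j$ times and is unramified at $z=0$. Consider the function $\xi^a/z$ on this
curve. Over $z=0$ it has exactly one pole, a simple one, at the point where all
$\xi_i=b_i/\delta_i$. At infinity it grows like $z^{k/2-1}$, so its poles there
have total order $2^{j}(k/2-1)$. It thus takes a generic value at
$N=2^{j-1}(k-2)+1$ points. A common rescaling of all $\delta_i,b_i$ multiplies
$\xi^a/z$ by a constant, so we may regard $1$ as a generic value.

Next we fix generic $\delta_i,b_i$ for $i\geq2$ and omit the first quadratic
equation. The remaining quadratic equations define an irreducible Galois cover
$\Gamma_0$ of the $z$-line. The function $\kappa=\prod_{i\geq2}\xi_i^{a_i}$ is
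nonzero at exactly one point of $\Gamma_0$ over $z=0$. Hence no nontrivial deck
transformation preserves $\kappa$, and $z,\kappa$ generate the function field
of $\Gamma_0$.

At that same point $z/\kappa$ has a simple zero. So the last equation of
(\ref{quad}), $\xi_1^{a_1}=z/\kappa$, defines an irreducible cover $\Gamma$ of
$\Gamma_0$. Since $\kappa=z/\xi_1^{a_1}$, its function field is generated by
$\xi_1$ and $z$. Therefore
\[
(X,Y)=(\xi_1\,,\;a_1z/\xi_1)
\]
maps $\Gamma$ birationally onto an irreducible plane curve.

The omitted equation reads $Y=b_1-\delta_1X$, which is a general line. The
plane curve thus has degree $N$, and by Lemma \ref{UP} loops of
$(\delta_1,b_1)$ generate the full group $S_N$.

\end{document}
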